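\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The self-shrinking Clifford torus in $\mathbb C^n$]{Rigidity and {\L}ojasiewicz inequalities for the self-shrinking Clifford torus in $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Zhu proved explicit {\L}ojasiewicz inequalities for the Gaussian area near a product of two round shrinking spheres. We show that these inequalities do not extend to an arbitrary number of factors: for $n\geq 178$, both fail at the Clifford torus in $\mathbb C^n$. Among Lagrangian submanifolds, we show that both hold for every $n\geq2$, with optimal exponents. In particular, the Clifford torus is an isolated Lagrangian self-shrinker modulo $U(n)$, as Evans, Lotay and Schulze proved for $n=2$, and a rescaled Lagrangian mean curvature flow can only converge to it exponentially fast.
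\end{abstract}


\maketitle

\section{Introduction}

For a closed submanifold $\Sigma$ of Euclidean space, with position vector $X$ and mean curvature vector $\vec H$, put
\begin{equation}\label{phi}
\phi=\vec H+X^\perp .
\end{equation}
One calls $\Sigma$ a {\sl self-shrinker} when $\phi=0$. Self-shrinkers are the critical points of the Gaussian area $\int_\Sigma e^{-|X|^2/2}$, and they model the singularities of the mean curvature flow \cite{H}. Near a singularity one studies the rescaled flow $(\partial_\tau X)^\perp=\phi$. Its behavior near a given self-shrinker depends on whether that shrinker is isolated, and on how well $\phi$ controls the distance to it.

The simplest closed examples are the products of round spheres. We consider the Clifford torus
\[
T^n=\{z\in\mathbb C^n:\ |z_1|=\dots=|z_n|=1\}.
\]
It is Lagrangian, a property which the flow preserves \cite{Sm}. The submanifolds near $T^n$ are the images $\Sigma_v$ of the maps
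\[
X(\theta)=\big((1+v_1)e^{i\theta_1},\dots,(1+v_n)e^{i\theta_n}\big),\qquad v:T^n\to\mathbb R^n .
\]
We write $\F(v)$ for the Gaussian area of $\Sigma_v$ divided by that of $T^n$.

When $n\geq2$, the torus has Jacobi fields that do not come from rotations, so the implicit function theorem does not decide whether it is isolated. Evans, Lotay and Schulze \cite{ELS} proved that $T^2$ is isolated modulo rotations, by finding an obstruction at third order. Sun and Zhu \cite{SZ} extended this to every product of two round shrinking spheres and made the obstruction quantitative. Their inequalities take the form
\begin{equation}\label{SZ}
\|v\|_{L^2}^3\leq C\|\phi\|_{L^2},\qquad |\F(v)-1|\leq C\|\phi\|_{L^2}^{4/3}
\end{equation}
for small graphs, the first after a suitable rotation. Whether \eqref{SZ} holds for any number of factors has remained open.

The answer is negative. For the Clifford torus, however, the failure cannot occur within the Lagrangian class, and we state this first.

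\begin{thm}\label{lag}
For each $n\geq2$ there are $\epsilon,C>0$ with the following property. If $\Sigma_v$ is Lagrangian and $\|v\|_{C^2}\leq\epsilon$, then $U\Sigma_v=\Sigma_{v'}$ for some $U\in U(n)$ and some $v'$ with
\begin{equation}\label{dist}
\|v'\|_{H^2}^3\leq C\|\phi\|_{L^2}.
\end{equation}
Moreover,
\begin{equation}\label{energy}
-C\|\phi\|_{L^2}^{4/3}\leq \F(v)-1\leq C\|\phi\|_{L^2}^{2}.
\end{equation}
The exponents $3$ and $4/3$ are optimal. In particular, every Lagrangian self-shrinker that is $C^2$-close to $T^n$ is a unitary image of $T^n$.
\end{thm}

The upper bound in \eqref{energy} has the exponent of a nondegenerate critical point. It has the following consequence.

\begin{thm}\label{flow}
Let $\Sigma_{v(\tau)}$ be a rescaled Lagrangian mean curvature flow that converges smoothly to $T^n$ as $\tau\to\infty$. Then for every $k$ there are $c,C>0$ such that $\|v(\tau)\|_{C^k}\leq Ce^{-c\tau}$.
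\end{thm}

By Schulze's uniqueness theorem \cite{Sc}, this applies whenever one tangent flow of a closed Lagrangian mean curvature flow is $T^n$ with multiplicity one.

We now drop the Lagrangian condition. The notation $a\simeq b$ means that $a/b$ lies between two positive constants.

\begin{thm}\label{counter}
Let $n\geq178$. There is a family $v(t)$ of smooth functions, real analytic in $t$ near $0$ and with $v(0)=0$, such that
\[
\|\phi\|_{L^2}\simeq |t|^5,\qquad |\F(v(t))-1|\simeq t^6 .
\]
Furthermore, $\|v'\|_{L^2}\geq c|t|$, with $c>0$ fixed, whenever $\Sigma_{v'}$ is an orthogonal image of $\Sigma_{v(t)}$. Hence both inequalities in \eqref{SZ} fail at $T^n$.
\end{thm}

We have not tried to minimize the number $178$. The theorem shows that the third order obstruction of \cite{ELS,SZ} can vanish. It does not produce a family of self-shrinkers, and we do not determine whether $T^n$ is isolated among non-Lagrangian self-shrinkers for all $n$.

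It is worth comparing these results with what is known in general. The work of Simon \cite{Si} and Schulze \cite{Sc} gives a gradient inequality at every closed embedded self-shrinker, but with an unspecified exponent. Explicit inequalities for cylinders are due to Colding and Minicozzi \cite{CM}, and the rigidity of cylinders to Colding, Ilmanen and Minicozzi \cite{CIM}. Theorem \ref{lag} is necessarily local, since there are many other immersed Lagrangian self-shrinking tori \cite{An,Ch}.

We follow the scheme of \cite{ELS,SZ}: solve the equation to second order and test the cubic error against the Jacobi field. The difficulty with many factors is that the Jacobi fields attached to different pairs of circles interact. For Lagrangian graphs the equation reduces to a scalar one, and the key point is that all these interactions cancel (Proposition \ref{key}). In general they do not cancel. With three or more factors, the radius of one circle can oscillate with the angles of two others. We arrange such oscillations along the edges of five cubes, where the square faces contribute to the obstruction with the opposite sign. A suitable number of additional circles then makes the obstruction vanish. A computation modulo $23$ shows that the next one does not.

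\section{Preliminaries}

Integrals over $T^n$ are taken with respect to the flat measure of total mass one, and $D$ and $\Delta$ are the flat gradient and Laplacian. We set
\[
A=-\Delta-2,\qquad W(s)=\log(1+s)-s-\frac{s^2}2=-s^2+\frac{s^3}3-\frac{s^4}4+\cdots .
\]
The function $e^{ik\cdot\theta}$ is said to have frequency $k$. It is an eigenfunction of $A$ with eigenvalue $|k|^2-2$.

The metric of $\Sigma_v$ is $(1+v_k)^2\delta_{kl}+\partial_kv\cdot\partial_lv$. Therefore $\F(v)=\int\varrho$, where
\begin{equation}\label{rho}
\varrho=e^{\sum_jW(v_j)}\sqrt{\det(I+G)},\qquad G_{kl}=\frac{\partial_kv\cdot\partial_lv}{(1+v_k)(1+v_l)} .
\end{equation}
Expanding gives $\F=1+\F_2+\F_3+\F_4+\cdots$, with $\F_2(v)=\frac12\int Av\cdot v$ and
\begin{equation}\label{F3}
\F_3(v)=\int\Big(\frac13\sum_jv_j^3-\sum_kv_k|\partial_kv|^2\Big),
\end{equation}
\begin{equation}\label{F4}
\begin{split}
\F_4(v)=\int\Big(&\frac12|v|^4-\frac12|v|^2|Dv|^2+\frac18|Dv|^4-\frac14\sum_{i,j}(Dv_i\cdot Dv_j)^2\\
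&-\frac14\sum_jv_j^4+\frac32\sum_kv_k^2|\partial_kv|^2\Big).
\end{split}
\end{equation}

Let $\nu_j=e^{i\theta_j}e_j$, where $e_1,\dots,e_n$ is the standard basis of $\mathbb C^n$. By the first variation formula, the $L^2$ gradient $\M(v)$ of $\F$ has components
\begin{equation}\label{grad}
\M_j(v)=-\varrho\,\langle\phi,\nu_j\rangle .
\end{equation}
Thus $|\M(v)|\simeq|\phi|$ pointwise when $v$ is small in $C^1$. The linearization of $\M$ at $0$ is $A$. Its kernel, the space of Jacobi fields, consists of the $v$ whose frequencies all have the form $\pm e_j\pm e_k$ with $j\neq k$.

Each $\xi\in\mathfrak{so}(2n)$ gives a {\sl rotation field} $V^\xi_j=\langle\xi X,\nu_j\rangle$, where $X=\sum_k\nu_k$. Since $\langle\xi\nu_j,\nu_j\rangle=0$, the function $V^\xi_j$ has mean zero in the variable $\theta_j$.

\begin{lem}\label{orbit}
Suppose that $v(t)=tV+O(t^2)$ in $C^2$, where $V\neq0$ is orthogonal in $L^2$ to all rotation fields. Then there is $c>0$ such that, for small $t$, we have $\|v'\|_{L^2}\geq c|t|$ whenever $\Sigma_{v'}$ is an orthogonal image of $\Sigma_{v(t)}$.
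\end{lem}

\begin{proof}
Otherwise $O_i\Sigma_{v(t_i)}=\Sigma_{v_i'}$, with $O_i\in O(2n)$, $t_i\to0$ and $\|v'_i\|_{L^2}=o(t_i)$. A subsequence of $O_i$ converges to an element of the stabilizer of $T^n$, and this stabilizer acts isometrically on normal fields. We may therefore assume that $O_i=e^{\xi_i}$, where $\xi_i\to0$ is orthogonal to the Lie algebra of the stabilizer. Then $\|V^{\xi_i}\|_{L^2}\simeq|\xi_i|$ and
\[
v_i'=t_iV+V^{\xi_i}+O(t_i^2+|\xi_i|^2).
\]
The first two terms are orthogonal, which gives a contradiction.
\end{proof}

Next we turn to Lagrangian graphs. Put $q_j=(1+v_j)^2-1$. The symplectic form pulls back to $\frac12\sum_jdq_j\wedge d\theta_j$. Hence $\Sigma_v$ is Lagrangian exactly when
\[
q=\gamma+Dh,\qquad \gamma\in\mathbb R^n,\quad \int h=0 .
\]
For such $q$, define
\begin{equation}\label{N}
B_{jk}=\frac{\partial_kq_j}{2(1+q_j)},\qquad \N(q)=2\tr\arctan B+2h .
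\end{equation}

\begin{lem}\label{scalar}
If $\Sigma_v$ is Lagrangian and $v$ is small in $C^1$, then
\begin{equation}\label{form}
\langle\phi,J\partial_kX\rangle=-\gamma_k-\tfrac12\partial_k\N(q).
\end{equation}
In particular, $\|\phi\|_{L^2}\simeq|\gamma|+\|D\N(q)\|_{L^2}$.
\end{lem}

\begin{proof}
We have $\partial_kX_j=i(1+v_j)e^{i\theta_j}(\delta_{jk}-iB_{jk})$. So the Lagrangian angle is
\[
\Theta=\frac{n\pi}2+\sum_j\theta_j-\tr\arctan B .
\]
Now \eqref{form} follows from $\vec H=J\nabla\Theta$ (see \cite{HL}) and $\langle X,J\partial_kX\rangle=-1-q_k$. The last assertion holds because the $J\partial_kX$ form a nearly orthonormal normal frame and $D\N(q)$ has mean zero.
\end{proof}

\section{Lagrangian Jacobi fields}

When $\gamma=0$, the operator \eqref{N} has the expansion
\begin{equation}\label{Nexp}
\N(Dh)=\sum_j\partial_j\log(1+\partial_jh)+2h-\frac1{12}\tr(D^2h)^3+\cdots,
\end{equation}
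where the omitted terms have degree at least four. Its linear part is $-A$. The frequencies $e_j-e_k$ in the kernel come from $U(n)$, as we shall see in the next section. The remaining ones span the space $\mathcal K$ of functions
\[
u=\sum_e\operatorname{Re}Z_e,\qquad Z_e=b_e\,e^{in_e\cdot\theta},\quad b_e\in\mathbb C .
\]
Here $e=\{j,k\}$ runs over the two-element subsets of $\{1,\dots,n\}$, which we call edges, and $n_e=e_j+e_k$. We write $e\sim f$ if the edges $e$ and $f$ share exactly one index. Sums over $e\sim f$ are over unordered pairs. For $u\in\mathcal K$, let
\begin{equation}\label{w}
w=-\frac16\sum_e\operatorname{Im}Z_e^2-\frac14\sum_{e\sim f}\operatorname{Im}Z_eZ_f .
\end{equation}

\begin{prop}\label{key}
Let $u\in\mathcal K$ with $a=\|u\|_{L^2}$ small, and let $q_0=D(u+w)$. Then $\N(q_0)=N_3+O(a^4)$ in $C^1$, where $N_3$ is cubic in $u$ and
\begin{equation}\label{obstruction}
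\int uN_3=\frac16\sum_e|b_e|^4 .
\end{equation}
The corresponding graph has
\begin{equation}\label{Fq0}
\F=1-\frac1{48}\sum_e|b_e|^4+O(a^5).
\end{equation}
\end{prop}

\begin{proof}
Subscripts on $u$ and $w$ denote derivatives. Put $Y_j=\sum_{e\ni j}Z_e$. Then $u_j=-\operatorname{Im}Y_j$ and $u_{jj}=-\operatorname{Re}Y_j$, so
\[
E:=\sum_ju_ju_{jj}=\frac12\sum_j\operatorname{Im}Y_j^2=\sum_e\operatorname{Im}Z_e^2+\sum_{e\sim f}\operatorname{Im}Z_eZ_f .
\]
The frequencies $2n_e$ and $n_e+n_f$ in these sums are distinct, with squared lengths $8$ and $6$. Hence $Aw=-E$. This says that the quadratic part of $\N(q_0)$ vanishes. By \eqref{Nexp}, the cubic part is
\[
N_3=-\sum_j\partial_j(u_jw_j)+\frac13\sum_j\partial_j(u_j^3)-\frac1{12}\tr(D^2u)^3 .
\]
Integrating by parts,
\begin{equation}\label{three}
\int uN_3=-2\int Ew-\frac13\sum_j\int u_j^4-\frac1{12}\int u\tr(D^2u)^3 .
\end{equation}

We express the three terms through
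\[
P=\sum_e|b_e|^4,\qquad Q=\sum_{e\sim f}|b_e|^2|b_f|^2 .
\]
By Parseval's identity, $-2\int Ew=P/6+Q/4$.

For the second term, note that $Y_j$ is $e^{i\theta_j}$ times a function of the other variables. Thus $\int u_j^4=\frac38\int|Y_j|^4$, and
\[
\sum_j\int u_j^4=\frac38(2P+4Q).
\]

For the third term, write $x_e=\operatorname{Re}Z_e$. Then $D^2u=-\sum_ex_e\,n_e\otimes n_e$, and
\[
-\int u\tr(D^2u)^3=\sum_{d,e,f,g}(n_e\cdot n_f)(n_f\cdot n_g)(n_g\cdot n_e)\int x_dx_ex_fx_g .
\]
The last integral vanishes unless the four edges coincide in pairs or form a cycle of length four. Any three edges of such a cycle include two disjoint ones, so cycles do not contribute. The terms with all four edges equal give $8\cdot\frac38P=3P$. In the other nonzero terms, $(e,f,g)$ consists of one edge taken twice and an adjacent edge taken once. Each pair of adjacent edges gives six such triples, each with coefficient $2$. These terms give $6\cdot2\cdot\frac14Q=3Q$.

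Substituting in \eqref{three},
\[
\int uN_3=\Big(\frac P6+\frac Q4\Big)-\Big(\frac P4+\frac Q2\Big)+\Big(\frac P4+\frac Q4\Big)=\frac P6 .
\]

To prove \eqref{Fq0}, follow the path $q=D(su+s^2w)$, $0\leq s\leq1$. Along it,
\[
J\partial_kX=-\nu_k+O(a),\qquad \partial_sv_k=\tfrac12u_k+O(a^2),\qquad \varrho=1+O(a).
\]
By \eqref{grad} and \eqref{form},
\[
\frac{d\F}{ds}=-\frac{s^3}4\int DN_3\cdot Du+O(a^5)=-\frac{s^3P}{12}+O(a^5).
\]
Integration over $s$ gives \eqref{Fq0}.
\end{proof}

\section{Proof of Theorems \ref{lag} and \ref{flow}}

We first use the unitary group to remove the frequencies $e_j-e_k$.

\begin{lem}\label{gauge}
If $\Sigma_v$ is Lagrangian and $v$ is small in $C^2$, then some unitary image of $\Sigma_v$ is a $C^2$-small graph whose function $h$ has no frequency $e_j-e_k$.
\end{lem}

\begin{proof}
For $j<k$, consider the $n$-form
\[
\omega_{jk}=(2\pi)^{-n}(|z_j|^2-1)\,e^{-i(\theta_j-\theta_k)}\,d\theta_1\wedge\dots\wedge d\theta_n,
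\]
defined near $T^n$. Its integral over a Lagrangian graph is $i$ times the Fourier coefficient of $h$ at $e_j-e_k$. For a skew-Hermitian matrix $\xi$ with zero diagonal, let
\[
\Gamma_{jk}(\xi,v)=\int_{e^\xi\Sigma_v}\omega_{jk}.
\]
This is a smooth function of $(\xi,v)$ near $(0,0)$, and
\[
\Gamma_{jk}(\xi,0)=\overline{\xi_{jk}}+O(|\xi|^2).
\]
By the implicit function theorem, there is $\xi=O(\|v\|_{C^2})$ for which all $\Gamma_{jk}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lag}]
Both $\F$ and $\delta=\|\phi\|_{L^2}$ are invariant under $U(n)$. So we may assume that $q=\gamma+Dh$ is normalized as in Lemma \ref{gauge}. Let $u$ be the projection of $h$ to $\mathcal K$, let $a=\|u\|_{L^2}$, and write
\[
h=u+w+\eta,\qquad q_0=D(u+w).
\]
Then $\eta$ has no frequency $k$ with $|k|^2\in\{0,2\}$. Consequently $\|\eta\|_{H^3}\leq C\|DA\eta\|_{L^2}$. Note also that $a+\delta\leq C\epsilon$.

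By \eqref{N} we have $\N(q)=-Ah+R(q)$, where $R$ is a smooth function of $(q,Dq)$ that vanishes to second order at the origin. Thus
\begin{equation}\label{diff}
\N(q)-\N(q_0)=-A\eta+R(q)-R(q_0),
\end{equation}
and the last difference satisfies
\begin{align}
\|R(q)-R(q_0)\|_{H^1}&\leq C\epsilon\|q-q_0\|_{H^2},\label{R1}\\
\|R(q)-R(q_0)\|_{L^1}&\leq C\big(\|q\|_{H^1}+\|q_0\|_{H^1}\big)\|q-q_0\|_{H^1}.\label{R2}
\end{align}
Lemma \ref{scalar} gives $|\gamma|+\|D\N(q)\|_{L^2}\leq C\delta$, and Proposition \ref{key} gives $\|D\N(q_0)\|_{L^2}\leq Ca^3$. Since $q-q_0=\gamma+D\eta$, it follows from \eqref{diff} and \eqref{R1} that
\[
\|q-q_0\|_{H^2}\leq C(\delta+a^3)+C\epsilon\|q-q_0\|_{H^2}.
\]
For small $\epsilon$, therefore,
\begin{equation}\label{close}
\|q-q_0\|_{H^2}\leq C(\delta+a^3).
\end{equation}

Now multiply \eqref{diff} by $u$ and integrate. The term $A\eta$ drops out, and
\[
\Big|\int u\,\N(q)\Big|=\frac12\Big|\int Du\cdot D\N(q)\Big|\leq Ca\delta .
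\]
Since $\sum_e|b_e|^4\simeq a^4$, we obtain from \eqref{obstruction}, \eqref{R2} and \eqref{close} that
\[
a^4\leq Ca\delta+Ca^5+Ca(a+\delta)(\delta+a^3).
\]
Hence $a^3\leq C\delta$ if $\epsilon$ is small. Together with \eqref{close}, this yields
\[
\|q-q_0\|_{H^2}\leq C\delta,\qquad \|q\|_{H^2}\leq C\delta^{1/3},
\]
and \eqref{dist} follows.

Along the segment from $q_0$ to $q$, Lemma \ref{scalar} and the same estimates give $\|\phi\|_{L^2}\leq C\delta$. The segment has $L^2$ length at most $C\delta$. By \eqref{grad}, the values of $\F$ at its ends differ by at most $C\delta^2$. By \eqref{Fq0}, the value at $q_0$ lies between $1-Ca^4$ and $1$. This proves \eqref{energy}.

Finally, take $q=q_0$ with $u=t\cos(\theta_1+\theta_2)$. Then $\|\phi\|_{L^2}=O(|t|^3)$ and $1-\F\simeq t^4$. Also $v=tV+O(t^2)$, where
\[
V_1=V_2=-\tfrac12\sin(\theta_1+\theta_2)
\]
and the other components vanish. In a rotation field, the frequency $e_1+e_2$ occurs only in the first two components. It occurs there with opposite coefficients, because $\sum_jV_j^\xi=\langle\xi X,X\rangle=0$. So Lemma \ref{orbit} applies, and the exponents $3$ and $4/3$ cannot be improved.
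\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
The function $\mathcal E(\tau)=\F(v(\tau))-1$ decreases to zero. For large $\tau$, \eqref{energy} gives
\[
\mathcal E'\leq-c\|\phi\|_{L^2}^2\leq-c'\mathcal E,
\]
so $\mathcal E$ decays exponentially. Since $|\partial_\tau v|\leq C|\phi|$,
\[
\|v(\tau+1)-v(\tau)\|_{L^2}\leq C\Big(\int_\tau^{\tau+1}\|\phi\|_{L^2}^2\Big)^{1/2}\leq C\mathcal E(\tau)^{1/2}.
\]
Summing, we see that $\|v(\tau)\|_{L^2}$ decays exponentially. All derivatives of $v$ are bounded, so interpolation gives the result.
\end{proof}

\section{Proof of Theorem \ref{counter}}

Take the edge graphs of five disjoint copies of the cube $\{0,1\}^3$. There are $40$ vertices and $60$ edges. We give an edge the color $a\in\{1,2,3\}$ if its ends differ in the $a$th coordinate. Thus each color consists of $20$ disjoint edges.

Fix an integer $r\geq1$ and let $n=40+6r$. We label $40$ of the circles by the vertices $x$. The others, which we call {\sl auxiliary}, are labeled by triples $(a,\pm,l)$ with $1\leq l\leq r$. For an edge $e=\{x,y\}$, put $\varphi_e=\theta_x-\theta_y$; its sign will not matter. Let
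\[
u_a=\sum_{e\text{ of color }a}\cos\varphi_e,\qquad S_a=\sum_{e\text{ of color }a}\cos2\varphi_e .
\]
We define a Jacobi field $V$ by
\[
V_x=0,\qquad V_{(a,\pm,l)}=\pm u_a .
\]
Each $V_j$ is independent of $\theta_j$, so $V$ is orthogonal to all rotation fields. Let $\mathcal G$ be the group of orthogonal maps that preserve $T^n$ and the normal field $\sum_jV_j\nu_j$.

\begin{lem}\label{fixed}
Every $\mathcal G$-invariant Jacobi field is a multiple of $V$.
\end{lem}

\begin{proof}
The group $\mathcal G$ contains the rotations of any one auxiliary circle, the simultaneous rotations of the eight circles of any one cube, and complex conjugation. Hence each component of an invariant Jacobi field is a combination of the functions $\cos(\theta_x-\theta_y)$, with $x\neq y$ in the same cube.

For each color $b$, the group also contains the map that adds $\pi x_b$ to every $\theta_x$ and exchanges $(b,+,l)$ with $(b,-,l)$ for all $l$. The shift multiplies $\cos(\theta_x-\theta_y)$ by $(-1)^{x_b+y_b}$. The vertex components are invariant under all three shifts, so they vanish. The component $(a,+,l)$ is invariant under the two shifts with $b\neq a$, so it involves only edges of color $a$. The component $(a,-,l)$ is then its negative.

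By permuting the indices $l$, we see that the field is determined by one coefficient for each edge. Finally, $\mathcal G$ contains the permutations of the cubes, the reflections $x_a\mapsto1-x_a$ of any one cube, and the permutations of the colors. These act transitively on the edges, so all the coefficients agree.
\end{proof}

The map $\M:C^{2,\alpha}\to C^{0,\alpha}$ is real analytic near $0$ and $\mathcal G$-equivariant. By Lemma \ref{fixed}, its linearization $A$, restricted to invariant fields, has kernel $\mathbb RV$ and range $V^\perp$. The implicit function theorem gives a unique analytic family of invariant fields
\[
v(t)=tV+t^2V^{(2)}+t^3V^{(3)}+\cdots
\]
such that $v(t)-tV\perp V$ and $\M(v(t))\in\mathbb RV$. These fields are smooth by elliptic regularity. If $f(t)=\F(v(t))$, then
\begin{equation}\label{reduced}
\M(v(t))=f'(t)\,\frac V{\|V\|_{L^2}^2}.
\end{equation}
Exchanging all the labels $+$ and $-$ normalizes $\mathcal G$ and sends $V$ to $-V$. So $f$ is even. Since $\F_2(V)=0$, we may write
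\[
f(t)=1+f_4t^4+f_6t^6+\cdots .
\]

\begin{lem}\label{four}
We have $f_4=25\,r(r-23)$.
\end{lem}

\begin{proof}
Let $\Psi$ be the $L^2$ gradient of $\F_3$ at $V$. The product $V_k\partial_kV$ vanishes for each $k$, so \eqref{F3} gives $\Psi_j=V_j^2-|\partial_jV|^2$. That is,
\[
\Psi_x=-r\Big(3-\sum_{e\ni x}\cos2\varphi_e\Big),\qquad \Psi_{(a,\pm,l)}=u_a^2 .
\]
Moreover
\begin{equation}\label{square}
u_a^2=10+\tfrac12S_a+\sum_{\{e,e'\}}\big(\cos(\varphi_e+\varphi_{e'})+\cos(\varphi_e-\varphi_{e'})\big),
\end{equation}
where the sum is over the $190$ pairs of edges of color $a$. The three parts of \eqref{square} are eigenfunctions of $A$ with eigenvalues $-2,6,2$, and their mean squares are $100,\frac52,190$. Thus $\Psi$ is orthogonal to the kernel of $A$, we have $V^{(2)}=-A^{-1}\Psi$, and
\begin{equation}\label{f4}
f_4=\F_4(V)-\frac12\int\Psi\cdot A^{-1}\Psi .
\end{equation}
The second term equals
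\begin{equation}\label{second}
-20r^2\Big(-\frac92+\frac14\Big)-3r\Big(-50+\frac5{12}+95\Big)=85r^2-\frac{545}4r .
\end{equation}

Put $g_{ab}=Du_a\cdot Du_b$. By \eqref{F4},
\[
\F_4(V)=4r^2\sum_{a,b}K_{ab}-\frac r2\sum_a\int u_a^4,
\]
where
\[
K_{ab}=\int\Big(\frac12u_a^2u_b^2-\frac12u_a^2g_{bb}+\frac18g_{aa}g_{bb}-\frac14g_{ab}^2\Big).
\]
Since $g_{aa}=20-S_a$, we get from \eqref{square} that
\[
\int u_a^4=\frac{585}2,\qquad \int u_a^2g_{aa}=195,\qquad \int g_{aa}^2=410 .
\]
Hence $K_{aa}=-\frac52$.

Now let $a\neq b$. The edges of these two colors form ten disjoint squares. A nonconstant cosine occurs in both $u_a^2$ and $u_b^2$ only if its argument is the alternating sum of the four angles of one of the squares. Therefore
\[
\int u_a^2u_b^2=100+10\cdot\frac12=105,\qquad \int u_a^2g_{bb}=200,\qquad \int g_{aa}g_{bb}=400 .
\]
If $y$ and $z$ are the neighbors of $x$ in its square, then
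\[
\partial_xu_a\,\partial_xu_b=\tfrac12\cos(\theta_y-\theta_z)-\tfrac12\cos(2\theta_x-\theta_y-\theta_z).
\]
Opposite corners have the same first term. So each square contributes $2\cdot\frac12+4\cdot\frac18=\frac32$ to $\int g_{ab}^2$, and $\int g_{ab}^2=15$. Hence $K_{ab}=-\frac54$.

Altogether,
\[
\F_4(V)=-60r^2-\frac{1755}4r .
\]
Adding \eqref{second} gives $f_4=25r^2-575r$.
\end{proof}

From now on $r=23$, so that $n=178$ and $f_4=0$.

\begin{lem}\label{six}
We have $f_6\neq0$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the ring of rational numbers whose denominators are prime to $23$. Congruences between trigonometric polynomials refer to their coefficients in $\mathcal O$. The idea is that, modulo $23$, the auxiliary components decouple and satisfy a scalar equation.

Let $\tilde v=tV+t^2V^{(2)}+t^3V^{(3)}$. The difference $v(t)-\tilde v$ is $O(t^4)$ and is orthogonal to $\M(v(t))$. So $f(t)=\F(\tilde v)+O(t^8)$.

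An invariant field depends only on the vertex angles, and its components $v_{(a,\pm,l)}=v_{a,\pm}$ do not depend on $l$. For such fields, \eqref{rho} can be written as
\[
\varrho=\varrho_0+r\varrho_1+r^2\varrho_2 .
\]
Here the $\varrho_i$ are power series in the $v_x$, the $v_{a,\pm}$ and their first derivatives, whose coefficients up to degree six lie in $\mathcal O$. The series $\varrho_0-1$ involves only the $v_x$ and starts in degree two. When all $v_x$ vanish,
\[
\int\varrho_1=\sum_{a,\pm}I(v_{a,\pm}),\qquad I(y)=\int\Big(\frac12|Dy|^2+W(y)\Big).
\]
The component $\M_x$ is the variational derivative of $\int\varrho$ with respect to $v_x$. The component $\M_{(a,\pm,l)}$ is $1/r$ times the one with respect to $v_{a,\pm}$.

The coefficients $V^{(2)}$ and $V^{(3)}$ are found successively, by removing the kernel component from a polynomial expression in the earlier coefficients and applying $-A^{-1}$. The frequencies that occur are sums of at most three frequencies of $V$, so $|k|^2\leq18$. Hence the eigenvalues to be inverted are units of $\mathcal O$, and we may reduce this recursion modulo $23$. By the description of $\varrho$, we find that
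\[
\tilde v_x\equiv0,\qquad \tilde v_{a,\pm}(t)\equiv y(\pm t)\pmod{23}.
\]
Here $y=tu+t^2y_2+t^3y_3$, with $u=u_a$, is given by the same recursion for the functional $I$:
\[
y_2=-A^{-1}u^2,\qquad y_3=-A^{-1}g,
\]
where $g$ is $2uy_2-u^3$ with its kernel component removed. Every term of $\varrho-1$ that involves a vertex component either involves two of them or has a factor $r$. It follows that
\begin{equation}\label{cong}
f_6\equiv6\cdot23\,I_6\pmod{23^2},
\end{equation}
where $I_6$ is the coefficient of $t^6$ in $I(y)$. Explicitly,
\begin{equation}\label{I6}
I_6=\int\Big(\frac13y_2^3-\frac32u^2y_2^2+u^4y_2-\frac16u^6\Big)-\frac12\int gA^{-1}g .
\end{equation}

Write $S=S_a$. By \eqref{square}, $y_2=\zeta-\frac12u^2$ with $\zeta=10+\frac16S$. The first integrand in \eqref{I6} becomes
\[
\frac13\zeta^3-2\zeta^2u^2+\frac{11}4\zeta u^4-\frac{13}{12}u^6 .
\]
The twenty angles $\varphi_e$ of color $a$ are independent and uniformly distributed. Hence $\int S=\int S^3=0$, and
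\[
\int S^2=10,\quad\int u^2S=5,\quad\int u^2S^2=100,\quad\int u^4S=290,\quad\int u^6=13900 .
\]
So the first integral in \eqref{I6} equals
\[
\frac13\cdot\frac{3025}3-2\cdot\frac{9175}9+\frac{11}4\cdot\frac{8920}3-\frac{13}{12}\cdot13900=-\frac{77260}9 .
\]
Next, $2uy_2-u^3=20u+\frac13uS-2u^3$, and therefore
\[
\begin{split}
g={}&-\frac13\sum_e\cos3\varphi_e-\frac83\sum_{e\neq e'}\cos2\varphi_e\cos\varphi_{e'}\\
&-12\sum_{\{e,e',e''\}}\cos\varphi_e\cos\varphi_{e'}\cos\varphi_{e''} .
\end{split}
\]
These sums have $20$, $380$ and $1140$ terms, and are eigenfunctions of $A$ with eigenvalues $16$, $8$ and $4$. Thus
\[
\int gA^{-1}g=\frac5{72}+\frac{760}9+5130=\frac{375445}{72}.
\]
We conclude that $I_6=-1611605/144$. Since $1611605=23\cdot70069+18$, this is a unit of $\mathcal O$, and \eqref{cong} shows that $f_6\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $n=178$, Lemmas \ref{four} and \ref{six} give $f(t)=1+f_6t^6+O(t^8)$ with $f_6\neq0$. By \eqref{reduced} and \eqref{grad}, $\|\phi\|_{L^2}\simeq|t|^5$.

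For $n>178$, take the product of $\Sigma_{v(t)}$ with $T^{n-178}$. This changes neither $\F$ nor $|\phi|$. Each component $V_j$ is still independent of $\theta_j$, so Lemma \ref{orbit} gives $\|v'\|_{L^2}\geq c|t|$ in all cases.

The inequalities \eqref{SZ} would now read $|t|^3\leq C|t|^5$ and $t^6\leq C|t|^{20/3}$. Both are false for small $t\neq0$.
\end{proof}

\end{document}
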